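\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sym}{Sym}

\title{Partition rank and geometric rank\\ of tensors of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{document}

\maketitle

\begin{abstract}
We show that the partition rank of a tensor can be bounded in terms of its
geometric rank without losing a factor exponential in the order.
For every $\eps>0$, a tensor of order $d$ and geometric rank $c$ over an
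algebraically closed field has partition rank at most
$2^{\eps d}(2c)^{C(\eps)}$.
In particular, tensors of bounded geometric rank have partition rank
$2^{o(d)}$.
\end{abstract}

The partition rank of a tensor was defined by Naslund \cite{Na}, and the
geometric rank by Kopparty, Moshkovitz and Zuiddam \cite{KMZ}.
Let $T$ be a $d$-linear form, $d\ge 2$, on a product $V_1\times\dots\times V_d$
of finite dimensional vector spaces over an algebraically closed field $k$.
Its \emph{partition rank} $\prk(T)$ is the least $r$ such that
$T=g_1h_1+\dots+g_rh_r$, where $g_i$ and $h_i$ are multilinear forms in two
complementary non-empty sets of arguments. Its \emph{geometric rank} $\GR(T)$
is the codimension of the variety of all $(x_1,\dots,x_{d-1})$ with
$T(x_1,\dots,x_{d-1},\cdot)=0$.
One has $\GR(T)\le\prk(T)$ (see \cite{KMZ}), and
Cohen and Moshkovitz \cite{CM} proved that
\begin{equation}\label{cm}
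\prk(T)\le (2^{d-1}-1)\cdot\GR(T).
\end{equation}
So for fixed $d$ the two ranks are equivalent. The analogue for the
analytic rank over all finite fields was recently obtained by Chen and Ye
\cite{CY}.

Much less is known when $d$ grows. Lampert and Moshkovitz \cite{LM} showed
that the two ranks then move apart, and asked how fast. Their example is the
$d\times d$ determinant, which has geometric rank $2$. Using the Chow ring of
$\mathrm{PGL}_p$, Chen and Zhao \cite{CZ} proved that its partition rank is
$d-o(d)$. To our knowledge, all upper bounds obtained so far are exponential
in $d$, even for tensors of bounded geometric rank.

The difficulty lies in the multilinearity of the factors. If $g_i$ and $h_i$
are allowed to be arbitrary homogeneous polynomials of positive degree, one
gets the \emph{strength} $\str(T)$, and the work of Kazhdan, Lampert and
Polishchuk \cite{KLP} gives $\str(T)\le 2d\cdot\GR(T)$. But splitting
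such factors into multihomogeneous components produces exponentially many
terms.

The aim of this note is to prove that the exponential loss can be avoided at
the price of a polynomial dependence on the rank. This rules out an
exponential separation for tensors of bounded geometric rank, and more
generally for tensors of geometric rank $2^{o(d)}$.

\begin{thm}\label{main}
Let $T$ be a non-zero $d$-linear form over an algebraically closed field of
any characteristic, and let $c$ be either its geometric rank or its strength.
Then for every integer $m\ge 2$
$$
\prk(T)\le (2dc)^{14^{m-1}}\binom{d}{\lfloor d/m\rfloor}.
$$
\end{thm}

We use the following notation. Let $V=V_1\oplus\dots\oplus V_d$ and let
$S=\bigoplus_j S_j$ be the ring of polynomial functions on $V$, graded by total
degree. A \emph{form} is an element of $S_j$ with $j\ge 1$. Strength is
subadditive on each $S_j$; a non-zero linear form has infinite strength.
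For $I\subset[d]=\{1,\dots,d\}$ we denote by $f_I$ the component of $f$ which
has degree one in each $x_i\in V_i$ with $i\in I$, and degree zero in the other
arguments. We call $f$ \emph{multi-affine} if $f=\sum_I f_I$.
The torus $\Gamma=(k^\times)^d$ acts on $S$ by
$(tf)(x)=f(t_1x_1,\dots,t_dx_d)$ and preserves strength. The $d$-linear forms
are the vectors of weight $\chi(t)=t_1\cdots t_d$.

For a vector space $U$ let $\fp(U)\subset\Sym(U)$ be the ideal generated by
all $u^p$, $u\in U$, if $k$ has characteristic $p>0$, and the zero ideal
otherwise. Put
$$
J_m(U)=\Sym^{\ge m}(U)+\fp(U).
$$
If $U$ is a graded subspace of $S_1\oplus\dots\oplus S_d$, we write
$\mu\colon\Sym(U)\to S$ for the multiplication map. The grading of $U$ gives a
second grading of $\Sym(U)$, which we call the \emph{weighted degree}.
We say that $F\in S_d$ is \emph{of type $(m,N)$} if $F=\mu(P)$ for some such $U$
of dimension at most $N$ and some $P\in J_m(U)$. We may and do take $P$
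homogeneous of weighted degree $d$. In characteristic zero this just says that
$F$ is a polynomial in $N$ forms, all of whose monomials have at least $m$
factors.

\begin{proof}[Proof of Theorem~\ref{main}]
We rely on Corollary~\ref{three}(a) and Theorem~\ref{step}, which are proved
below. Put
$$
N_2=4dc,\qquad N_{i+1}=\bigl((2d)^iN_i\bigr)^{14}.
$$
By Corollary~\ref{three}(a) we have $\str(T)\le 2dc$, so $T$ is of type
$(2,N_2)$. By Theorem~\ref{step}, a $d$-linear form of type $(i,N_i)$ is the
sum of a $d$-linear form of partition rank at most $N_i^2$ and a $d$-linear
form of type $(i+1,N_{i+1})$. Since $N_i+N_i^2\le N_{i+1}$, induction gives
$T=T'+T''$, where both terms are $d$-linear, $\prk(T')\le N_m$, and $T''$ is of
type $(m,N_m)$.

Write $T''=\mu(P)$ with $P\in J_m(U)$, and choose a basis of $U$ consisting of
forms. A monomial of weighted degree $d$ with at least $m$ factors has a factor
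of degree at most $d/m$. Hence $T''=\sum_u u\,h_u+F$, where $u$ runs through
the basis elements of degree at most $d/m$ and $F\in\mu(\fp(U))$. We have
$F_{[d]}=0$, because each monomial of $F$ is divisible by the $p$-th power of a
variable. Therefore
$$
T''=T''_{[d]}=\sum_u\ \sum_{|I|=\deg u}u_I\cdot(h_u)_{[d]\setminus I},
$$
and $\prk(T)\le 2N_m\binom{d}{\lfloor d/m\rfloor}$.

Finally, the numbers $M_i=(2d)^{2i}N_i$ satisfy $M_2\le(2dc)^6$ and
$M_{i+1}\le M_i^{14}$. So $2N_m\le M_m\le(2dc)^{14^{m-1}}$.
\end{proof}

\begin{rem}
Our bound is polynomial, not linear, in $c$. It improves on \eqref{cm} when $d$
is large and $c\le 2^{\gamma d}$ for a small absolute constant $\gamma>0$. It
does not determine the growth of the ratio $\sup_T\prk(T)/\GR(T)$ considered in
\cite{LM} and \cite{CZ}. What it shows is that this ratio can be exponential
only on tensors whose geometric rank is itself exponential in $d$.
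We also do not know whether $\prk(T)$ is bounded by a polynomial in $c$ and $d$.
\end{rem}

The proof of Theorem~\ref{step} follows the principle of Ananyan and Hochster
\cite{AH} that forms of large strength behave like independent variables (see
also \cite{ESS}). We need a version of it whose bounds are polynomial in the
degree. The starting point is the next lemma, a variant of the Taylor expansion
argument of \cite{KLP}.

\begin{lem}\label{taylor}
Let $Z\subset V$ be an irreducible closed subvariety of codimension at most $K$.
Let $f\in S_j$, and let $g_1,\dots,g_L$ be forms of degrees less than $j$.
Assume that $f$ and all $g_a$ vanish on $Z$, and that at every point of $Z$ the
differential of $f$ lies in the span of the differentials of the $g_a$. Then
$$
\str(f)\le (j-1)(K+L).
$$
\end{lem}

\begin{proof}
Choose a smooth point $z$ of $Z$ near which the differentials of the $g_a$ have
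constant rank on $Z$. Let $\mathcal O$ be the local ring of $V$ at $z$, and let
$\mathfrak q=(y_1,\dots,y_r)$, $r\le K$, be the ideal of $Z$ in $\mathcal O$.
Near $z$ the classes of the $g_a$ span a subbundle of the conormal bundle
$\mathfrak q/\mathfrak q^2$. The class of $f$ lies in this subbundle at every
point, so it is a section of it, as $Z$ is reduced. Hence
$$
f=\sum_{a=1}^L g_ab_a+\sum_{i=1}^r y_iw_i,\qquad
b_a\in\mathcal O,\quad w_i\in\mathfrak q.
$$
Substitute $z+x$ for the argument, expand into power series in $x$, and take
the terms of degree $j$. The left-hand side gives $f(x)$. The polynomial
$g_a(z+x)$ has components only in degrees $1,\dots,j-1$, and the series $y_i$
and $w_i$ have no constant terms. So each summand on the right gives at most
$j-1$ products of two forms.
\end{proof}

\begin{cor}\label{three}
Let $T$ be a $d$-linear form, and let $f\in S_j$ with $1\le j\le d$.
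\begin{itemize}
\item[(a)] We have $\str(T)\le 2d\cdot\GR(T)$.
\item[(b)] If $f$ lies in the Zariski closure of the set of forms of strength
at most $K$ in $S_j$, then $\str(f)\le 2dK$.
\item[(c)] Let $g_1,\dots,g_L$ be forms of degrees less than $j$. If $f$
vanishes at all their common zeros in $V\otimes k[\epsilon]/(\epsilon^2)$, then
$\str(f)\le 2dL$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Let $\Phi(x)=T(x_1,\dots,x_{d-1},\cdot)$, and let $Z_0$ be a component of
$\Phi^{-1}(0)$ of codimension $c=\GR(T)$. On a dense open subset of $Z_0$ the
differential of $\Phi$ has constant rank, which is at most $c$. Consider the
pairs $(x,x_d)$ where $x$ is in this subset and $x_d$ annihilates the image of
the differential at $x$. They form an irreducible variety of codimension at
most $2c$ on which $T$ and its differential vanish. Apply Lemma~\ref{taylor} to
its closure, with $L=0$.

(b) The case $j=1$ is trivial. For $j\ge2$, a form of strength at most $K$
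vanishes with its differential on the common zeros of its $2K$ factors. The
dimension of the cone on which a form and its differential vanish is upper
semicontinuous. So for $f$ this cone has a component of codimension at most
$2K$, and Lemma~\ref{taylor} applies with $L=0$.

(c) Let $Z$ be a component of the zero set of $g_1,\dots,g_L$. It has
codimension at most $L$. If $z\in Z$ and the differentials of the $g_a$ at $z$
kill a vector $v$, then $z+\epsilon v$ is a common zero of the $g_a$. Hence
$f(z)=0$ and the differential of $f$ at $z$ kills $v$. Apply
Lemma~\ref{taylor}.
\end{proof}

Put $\cA(U)=\Sym(U)/\fp(U)$. Its component of degree $m$ is
$\cA^m(U)=J_m(U)/J_{m+1}(U)$, and we write $[P]\in\cA^m(U)$ for the class of
$P\in J_m(U)$. A functional $\phi\in U^*$ defines a derivation $\partial_\phi$
of $\Sym(U)$ and of $\cA(U)$. For subspaces $X,Y\subset U$ and $m\ge1$ we have
the following facts.
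\begin{itemize}
\item[(i)] The space $\cA^m(X)$ embeds into $\cA^m(U)$, and
$\cA^m(X)\cap\cA^m(Y)=\cA^m(X\cap Y)$.
\item[(ii)] The kernel of $\cA^m(U)\to\cA^m(U/X)$ is $X\cdot\cA^{m-1}(U)$.
\item[(iii)] If all $(m-1)$-fold derivatives of $Q\in\cA^m(U)$ lie in $X$, then
$Q\in\cA^m(X)$.
\end{itemize}
Indeed, choose a basis of $U$ adapted to $X$ and $Y$. The monomials in this
basis, with exponents less than $p$ in characteristic $p$, form a basis of
$\cA(U)$. This gives (i) and (ii). If a monomial of $Q$ has a factor
$y\notin X$, then differentiating $Q$ with respect to the other $m-1$ factors
gives an element of $U$ with a non-zero coefficient at $y$. This gives (iii).

For $F\in S_d$ let $\partial F\subset S$ be the span of the coefficients of
$F(x+y)$, viewed as a polynomial in $y$. If $F$ is $d$-linear, then all
elements of $\partial F$ are multi-affine. The next lemma recovers the
variables of $[P]$ from $\partial F$, where $F=\mu(P)$, up to forms of small
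strength. The successive choice of points in its proof goes back to the
diagonalization method of Brauer \cite{Br} and Birch \cite{Bi}.

\begin{lem}\label{extract}
Let $m\ge 2$ and let $U\subset S_1\oplus\dots\oplus S_d$ be a graded subspace
of dimension at most $N$. Let $P\in J_m(U)$ be homogeneous of weighted degree
$d$, let $F=\mu(P)$, and let $K\ge(2d)^mN$.
Let $D\subset U$ be a graded subspace containing all forms in $U$ of strength
at most $K$. Let $A$ be the span of those forms $a\in U$ for which there is
$f\in\partial F$ of the same degree with $\str(a-f)\le K$.

Then the image of $[P]$ in $\cA^m(U/D)$ lies in $\cA^m\bigl((A+D)/D\bigr)$.
In particular, this image is zero if $F=0$.
\end{lem}

\begin{proof}
Fix a basis of $U$ consisting of forms. Consider integers
$j_1,\dots,j_{m-1}\in[d]$ and points
$\xi_s\in V\otimes k[\epsilon_s]/(\epsilon_s^2)$, $1\le s\le m-1$.
For $1\le s\le m$ and each basis element $u$, expand
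$$
u(x+\lambda_1\xi_1+\dots+\lambda_{s-1}\xi_{s-1})
$$
into monomials in the variables $\lambda_i$ and $\epsilon_i$. The coefficients
are homogeneous polynomials in $x$. Let $\cG_s$ be the set of all coefficients
of positive degree. It depends only on $\xi_1,\dots,\xi_{s-1}$, and
$$
|\cG_s|\le (2d)^{s-1}N.
$$
We call $\xi_s$ \emph{admissible} if all members of $\cG_s$ of degree less than
$j_s$ vanish at $\xi_s$. Given a linear map
$\pi_s\colon k[\epsilon_s]/(\epsilon_s^2)\to k$, define $\phi_s\in U^*$ to be
$a\mapsto\pi_s(a(\xi_s))$ on $U\cap S_{j_s}$ and zero in the other degrees.
We claim that if all $\xi_s$ are admissible, then
\begin{equation}\label{claim}
\partial_{\phi_1}\cdots\partial_{\phi_{m-1}}[P]\in A.
\end{equation}

The left-hand side is an element of $U$ of degree $j_0=d-\sum_s j_s$, so we may
assume $j_0\ge1$. Put $\xi=\sum_s\lambda_s\xi_s$ and
$\lambda^j=\prod_s\lambda_s^{j_s}$. Take the coefficient of $\lambda^j$ in
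$F(x+\xi)$ and apply $\pi_1\otimes\dots\otimes\pi_{m-1}$ to it. We get a form
$f\in\partial F$ of degree $j_0$.

Now compute $f$ from $P$. For each basis element write $u(x+\xi)=u^0+u^+$,
where $u^0=u(\xi)$ and the coefficients of $u^+$ lie in $\cG_m$. The polynomial
$u^0$ has no constant term. Suppose that a monomial
$\lambda_1^{a_1}\cdots\lambda_s^{a_s}$ with $a_s>0$ occurs in $u^0$; we call
$s$ its \emph{last index}. Its coefficient is a combination of values at
$\xi_s$ of members of $\cG_s$ of degree $a_s$. Hence admissibility forces
\begin{equation}\label{last}
a_s\ge j_s.
\end{equation}
Substitute $u^0+u^+$ for each $u$ in $P$ and expand. The terms with no factor
$u^+$ do not involve $x$, so they contribute nothing to $f$. The terms with at
least two factors $u^+$ contribute a linear combination of products of at least
two members of $\cG_m$. Their total contribution has strength at most
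$|\cG_m|\le K$.

It remains to consider the terms with exactly one factor $u^+$. In
characteristic $p$ we have $(u^0+u^+)^p=(u^0)^p+(u^+)^p$, and by \eqref{last} no
monomial of $(u^0)^p$ divides $\lambda^j$. So the part of $P$ in $\fp(U)$
contributes no such term. Every other such term has at least $m-1$ factors
$u^0$. To obtain $\lambda^j$ we must pick a monomial from each of them. By
\eqref{last} these monomials have distinct last indices, and the one with last
index $s$ uses up all of $\lambda_s^{j_s}$. Hence there are exactly $m-1$
factors $u^0$, the chosen monomials are
$\lambda_1^{j_1},\dots,\lambda_{m-1}^{j_{m-1}}$, and the factor $u^+$
contributes $u(x)$. The coefficient of $\lambda_s^{j_s}$ in $u^0$ is $u(\xi_s)$
if $\deg u=j_s$, and zero otherwise. So these terms contribute exactly
$\partial_{\phi_1}\cdots\partial_{\phi_{m-1}}[P]$, which proves \eqref{claim}.

Next, fix $\xi_1,\dots,\xi_{s-1}$ and $j_s$, and let $\pi_s$ and the admissible
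point $\xi_s$ vary. By Corollary~\ref{three}(c), a form in $U\cap S_{j_s}$
killed by all the resulting functionals $\phi_s$ has strength at most
$2d\,|\cG_s|\le K$, so it lies in $D$. Therefore the span of these $\phi_s$
contains every functional that is supported in degree $j_s$ and vanishes on
$D$. As $j_s$ varies, such functionals span $(U/D)^*$.

By linearity we may thus replace in \eqref{claim} first $\phi_{m-1}$, then
$\phi_{m-2}$, and so on down to $\phi_1$, by arbitrary elements of $(U/D)^*$.
The first statement now follows from (iii). If $F=0$, then $A\subset D$.
\end{proof}

The following lemma produces multilinear forms. We split a form with respect
to one argument at a time and prune the list of pieces after each step, much as
in the identity test of Raz and Shpilka \cite{RS}. In this way the errors of the
$d$ steps add up and do not multiply.

\begin{lem}\label{orbit}
Let $f\in S_j$, $1\le j\le d$, be multi-affine, and let $W\subset S_j$ be a
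subspace of dimension at most $N$, where $N\ge1$. Assume that for each
$t\in\Gamma$ there is $w\in W$ with $\str(tf-w)\le K$. Then $f$ differs from a
linear combination of at most $N$ of its components $f_I$ by a form of strength
at most $2d^2N(N+1)K$.
\end{lem}

\begin{proof}
For $0\le i\le d$ and $I\subset[i]$ let $f_{i,I}$ be the sum of all $f_J$ with
$J\cap[i]=I$. Consider the polynomial family
$$
f_{i,I}(z)=\sum_{J\subset[d]}
z^{\,|I\setminus J|+|(J\cap[i])\setminus I|}\,f_J,\qquad z\in k.
$$
Its value at $z=0$ is $f_{i,I}$. For $z\ne0$ it equals $z^{|I|}\,tf$, where $t$
has entries $z^{-1}$ on $I$, $z$ on $[i]\setminus I$, and $1$ elsewhere.

Let $I_0,\dots,I_N$ be subsets of $[i]$. Any $N+1$ vectors of $W$ are linearly
dependent. So for every $z\neq0$ there is a point $b\in\mathbb P^N$ such that
$\sum_l b_lf_{i,I_l}(z)$ has strength at most $(N+1)K$. The set of pairs
$(z,b)\in\mathbb A^1\times\mathbb P^N$ for which this sum lies in the closure
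of the set of forms of strength at most $(N+1)K$ is closed. Its projection to
$\mathbb A^1$ is closed as well, so it contains $0$. By
Corollary~\ref{three}(b), there is $b\ne0$ with
$$
\str\Bigl(\sum_{l=0}^N b_lf_{i,I_l}\Bigr)\le K',\qquad K'=2d(N+1)K.
$$
Consequently, for fixed $i$, a linear combination of more than $N$ of the forms
$f_{i,I}$ can be shortened by subtracting a form of strength at most $K'$.

Start with $f=f_{0,\emptyset}$. Since $f_{i-1,I}=f_{i,I}+f_{i,I\cup\{i\}}$, a
combination of at most $N$ forms $f_{i-1,I}$ is a combination of at most $2N$
forms $f_{i,I}$. After at most $N$ shortenings it has at most $N$ terms again.
At $i=d$ we reach a combination of at most $N$ forms $f_{d,I}=f_I$, and the
total strength subtracted is at most $dNK'$.
\end{proof}

The next theorem is the inductive step used in the proof of
Theorem~\ref{main}.

\begin{thm}\label{step}
Let $T$ be a $d$-linear form of type $(m,N)$, where $m\ge2$ and $N\ge 1$, and
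put $B=(2d)^mN$. Then $T=T'+T''$, where $T'$ and $T''$ are $d$-linear,
$\prk(T')\le N^2$, and $T''$ is of type $(m+1,B^{14})$.
\end{thm}

\begin{proof}
Note that $4d^2N\le B$, and in particular $N\le B/16$. Write $T=\mu(P)$ with
$P\in J_m(U)$ and $\dim U\le N$. Put $K=2B$, and let $D$ be the span of the
forms in $U$ of strength at most $2NK$. Every form in $D$ has strength at most
$2N^2K$.

We first compare $P$ with its translates. For $t\in\Gamma$ let $D_t$ be the
span of the forms in $U+tU$ of strength at most $K$. Every form in $D_t$ has
strength at most $2NK$, so $U\cap D_t\subset D$. Since $tT=\chi(t)T$, the
element
$$
P-\chi(t)^{-1}tP\in J_m(U+tU)
$$
is killed by $\mu$. By Lemma~\ref{extract}, the classes $[P]$ and
$\chi(t)^{-1}[tP]$ have the same image in $\cA^m\bigl((U+tU)/D_t\bigr)$. By (i),
this image belongs to $\cA^m$ of the intersection of the images of $U$ and
$tU$. That intersection is the image of
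$$
U_t=U\cap(tU+D_t).
$$
Hence the image of $[P]$ in $\cA^m(U/D)$ lies in
$\cA^m\bigl((U_t+D)/D\bigr)$. By Lemma~\ref{extract} applied to $P$ itself, it
also lies in $\cA^m\bigl((A+D)/D\bigr)$, with $A$ defined as there for $F=T$.
Using (i) again, we conclude that it lies in $\cA^m(E/D)$, where $E$ is the
graded subspace
$$
E=(A+D)\cap\bigcap_{t\in\Gamma}(U_t+D).
$$

Let $e\in E$ be a form of degree $j$. Since $e\in A+D$, there is a multi-affine
$f\in S_j$ with
$$
\str(e-f)\le NK+2N^2K\le 3N^2K.
$$
Since $e\in tU+D_t+D$, for each $t$ there is $u\in U\cap S_j$ with
$\str(e-tu)\le 4N^2K$, and so $\str(t^{-1}f-u)\le 7N^2K$. We apply
Lemma~\ref{orbit} with $W=U\cap S_j$. It gives
\begin{equation}\label{split}
e=g+r,\qquad \str(r)\le 3N^2K+14d^2N^3(N+1)K\le B^5,
\end{equation}
where $g$ is a linear combination of at most $N$ components $f_I$.

Choose a basis of $D$ consisting of forms, and extend it by forms
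$e_1,\dots,e_n$ to a basis of $E$. By (ii),
$$
P\in\Sym^m\langle e_1,\dots,e_n\rangle+D\cdot\Sym^{m-1}(U)+J_{m+1}(U).
$$
Decompose each $e_i=g_i+r_i$ as in \eqref{split}, and let $G$ be the span of
all components $f_I$ used in $g_1,\dots,g_n$. It is a $\Gamma$-stable space of
dimension at most $N^2$, and it has a basis of forms which are multilinear in
subsets of the arguments. Each $r_i$ and each basis element of $D$ is a sum of
at most $B^5$ products of two forms. Let $U'$ be spanned by $U$, $G$ and all
these factors. Then $\dim U'\le N+N^2+2NB^5\le B^6$. Substituting these sums of
products adds at least one factor to each monomial involving some $r_i$ or an
element of $D$. We obtain
$$
T=\mu(Q+P'),\qquad Q\in\Sym^m(G),\quad P'\in J_{m+1}(U'),
$$
with $Q$ and $P'$ of weighted degree $d$.

Let $Q=\sum_\psi Q_\psi$ be the decomposition according to the characters of
$\Gamma$, and put $T'=\mu(Q_\chi)$. This form is $d$-linear. Group the
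monomials of $Q_\chi$ according to one of their $m\ge2$ factors, taken from the
above basis of $G$. This shows that $\prk(T')\le N^2$.

It remains to show that $\mu(Q-Q_\chi)$ can be absorbed into the remainder.
Choose $t\in\Gamma$ such that $\psi(t)\neq\chi(t)$ for all $\psi\ne\chi$ with
$Q_\psi\neq0$. The element
$$
(Q+P')-\chi(t)^{-1}t(Q+P')\in J_m(U'+tU')
$$
is killed by $\mu$, and its class is $[Q-\chi(t)^{-1}tQ]\in\cA^m(G)$.
Let $D'$ be the span of the forms in $U'+tU'$ of strength at most
$2(2d)^mB^6$, and let $H=G\cap D'$. Every form in $H$ has strength at most
$K'=4(2d)^mB^{12}$. By Lemma~\ref{extract}, (i) and (ii), the above class lies
in $H\cdot\cA^{m-1}(G)$.

Let $H'\subset G$ be the sum of all $\Gamma$-translates of $H$. It has a basis
of at most $N^2$ translates of forms in $H$, each of strength at most $K'$. The
space $H'\cdot\cA^{m-1}(G)$ is $\Gamma$-stable, so it contains each weight
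component $(1-\psi(t)/\chi(t))\,[Q_\psi]$ of our class. By the choice of $t$,
$$
Q-Q_\chi\in H'\cdot\Sym^{m-1}(G)+\fp(G).
$$
Write each basis element of $H'$ as a sum of at most $K'$ products of two
forms, and add the factors to $U'$. We see that
$T''=\mu(Q-Q_\chi)+\mu(P')$ is of type $(m+1,N')$, where
$$
N'=B^6+2N^2K'=B^6+8NB^{13}\le B^{14}. \qedhere
$$
\end{proof}

\begin{cor}\label{eps}
For every $\eps>0$ there is a constant $C$, depending only on $\eps$, such that
every non-zero $d$-linear form $T$ over an algebraically closed field satisfies
$$
\prk(T)\le 2^{\eps d}\,(2c)^{C},
$$
where $c$ is $\GR(T)$ or $\str(T)$. More explicitly,
$\prk(T)\le (2dc)^{14^{m-1}}\,b_m^{\,d}$ for all $m\ge2$, where
$b_m=m\,(m-1)^{-(m-1)/m}$ is bounded as follows:
\begin{center}
\begin{tabular}{c|ccccc}
$m$ & $3$ & $4$ & $5$ & $10$ & $100$\\ \hline
$b_m\le$ & $1.89$ & $1.76$ & $1.65$ & $1.39$ & $1.06$
\end{tabular}
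\end{center}
\end{cor}

\begin{proof}
The entropy estimate for binomial coefficients gives
$\binom{d}{\lfloor d/m\rfloor}\le b_m^{\,d}$, so the second statement follows
from Theorem~\ref{main}. Since $b_m\to1$, we can fix $m$ with
$b_m\le2^{\eps/2}$. Then $d^{14^{m-1}}\le C_0\,2^{\eps d/2}$ for a constant
$C_0=C_0(\eps)$, and $C_0$ is absorbed into the power of $2c\ge2$.
\end{proof}

For tensors with $\dim V_i=n$ the inequality \eqref{cm} gives no information
once $d\ge\log_2n+2$, because $\prk(T)\le n$. The last corollary applies beyond
this range.

\begin{cor}
The following statements hold over all algebraically closed fields.
\begin{itemize}
\item[(a)] For every $\eps>0$ there is $\delta>0$ such that every $d$-linear
form with $\prk(T)\ge2^{\eps d}$ satisfies $\GR(T)\ge\frac12\prk(T)^\delta$.
\item[(b)] Let $T_d$ be a sequence of $d$-linear forms, $d\to\infty$. If one of
the three numbers $\GR(T_d)$, $\str(T_d)$, $\prk(T_d)$ is at most $2^{o(d)}$,
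then so are the other two.
\item[(c)] If $\GR(T_d)\le 2^{d^\alpha}$ for a fixed $\alpha$ with
$0<\alpha<1$, in particular if $\GR(T_d)$ is bounded, then
$$
\prk(T_d)\le 2^{O(d\log\log d/\log d)}.
$$
\end{itemize}
\end{cor}

\begin{proof}
For (a), Corollary~\ref{eps} with $\eps/2$ in place of $\eps$ gives
$\prk(T)^{1/2}\le(2\GR(T))^C$. Statement (b) follows from Corollary~\ref{eps},
since the geometric rank and the strength are at most the partition rank.

For (c), take $d$ large and
$m=1+\lfloor\frac{1-\alpha}{2}\log_{14}d\rfloor$. The logarithm of
$(2dc)^{14^{m-1}}$ is then $O(d^{(1+\alpha)/2})$, while
$\log b_m=O(\log m/m)=O(\log\log d/\log d)$.
\end{proof}

\end{document}
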